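\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Capacity of minimal graphs]{Capacity of minimal graphs and\\ the Nitsche problem beyond the annulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The catenoid has the largest conformal modulus of all minimal graphs over a plane annulus. We carry this extremal problem to higher dimensions and to arbitrary topology. In every dimension we find the sharp lower bound for the capacity of a minimal graph in terms of its boundary slopes and the capacity of its base, which may have any shape. In particular, the half catenoid has the least capacity among bounded minimal graphs over complements of compact sets of given volume. We also solve the Nitsche problem on general bordered Riemann surfaces. With $T$ denoting degree times modulus, the classical bound $\cosh T$ remains valid precisely when $T\coth T\le 2$. Beyond that point the sharp bound is an explicit function of quadratic growth.
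\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: the catenoid without uniformization}

How large can a minimal surface be, in the sense of potential theory, when its projection is prescribed? For doubly connected surfaces winding around a cylinder, Iwaniec, Kovalev and Onninen~\cite{IKO1,IKO2} proved that the catenoid is extremal. Their arguments start from a conformal parametrization by a round annulus. Surfaces with handles have no such parametrization, and neither do general minimal hypersurfaces. In this paper we treat both by working directly on the surface. One tool is a superharmonic function of the Gauss map, and the other is a vector field satisfying a Riccati inequality. The main results are Theorems~\ref{main}, \ref{thin} and~\ref{plane}.

\subsection{From Modulus to Capacity}
Let $M$ be a connected Riemannian manifold whose boundary is divided into two disjoint nonempty compact sets $\Gamma_0$ and $\Gamma_1$. Here $M$ is either compact with smooth boundary, or a domain $\Omega\subset\R^n$ with boundary taken in $\R^n\cup\{\infty\}$, or a graph over such a domain. A locally Lipschitz function is \emph{admissible} if it equals $1$ near $\Gamma_0$ and $0$ near $\Gamma_1$. We put
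\[
\Cp M=\inf\Big\{\int_M|\nabla v|^2 : v \text{ admissible}\Big\}.
\]
If $\Omega=\R^n\setminus E$ with $E$ compact, $n\ge3$ and $\Gamma_1=\{\infty\}$, this is the Newtonian capacity $\Cp E$. In dimension two we write $\Mod M=2\pi/\Cp M$, which for an annulus is the usual modulus. The area of the unit sphere $\Sph$ is denoted by $\omega$.

A minimal graph $\Sigma\subset\R^{n+1}$ over $\Omega$ is the graph of a solution $f$ of
\[
\dv (Df/W)=0,\qquad W=\sqrt{1+|Df|^2}.
\]
The number $W$ is the linear distortion of the projection $\Sigma\to\Omega$. If $W\le K$ everywhere, one has the estimate of Gr\"otzsch type $\Cp\Sigma\ge K^{-1}\Cp\Omega$. It says nothing about graphs that become vertical at the boundary.

\subsection{The Nitsche Conjecture (1962) and Its Sequel}
Nitsche~\cite{Ni} conjectured that an annulus of modulus $T$ admits a harmonic homeomorphism onto $\{1<|w|<\sigma\}$ only if $\sigma\ge\cosh T$. After partial results of Lyzzaik~\cite{Ly}, Weitsman~\cite{We} and Kalaj~\cite{Ka}, this was proved in~\cite{IKO1}. The paper~\cite{IKO2} brought in the initial slope, as in the Bj\"orling problem. To state its result for graphs, put
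\[
T_n(\sigma,K)=\int_1^\sigma\frac{dr}{\sqrt{r^{2n-2}-1+K^{-2}}},\qquad 1\le K\le\infty .
\]
Let $\Sigma$ be a minimal graph over $\{1<|x|<\sigma\}$ with $W\le K$ at the inner boundary. Then, for $n=2$,
\begin{equation}\label{nitsche}
\Cp\Sigma\ge \frac{\omega}{T_n(\sigma,K)}.
\end{equation}
The right side is the capacity of a catenoid.

Deng, Li, Liu and Ma~\cite{DLLM} have recently proved the Nitsche bound for harmonic homeomorphisms between Euclidean shells in $\R^n$, and for maps of nonzero degree. They use the Poisson kernel of a round shell, so their theorem does not apply to minimal hypersurfaces when $n\ge3$, or to surfaces of higher topology. An upper bound conjectured in~\cite{IKO2} was disproved by Kalaj, Liu and Zhu~\cite{KLZ}.

\subsection{Minimal Graphs in Every Dimension}
We begin with the simplest case of our first result.

\begin{theorem}\label{exterior}
Let $n\ge3$, and let $E\subset\R^n$ be compact with connected complement. Every bounded minimal graph $\Sigma$ over $\R^n\setminus E$ satisfies
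\begin{equation}\label{cn}
\Cp\Sigma\ge c_n\Cp E,\qquad c_n=\frac{\Gamma(\beta+\frac12)}{\sqrt\pi\,\Gamma(\beta+1)},\quad \beta=\frac{n-2}{2n-2}.
\end{equation}
Equality holds for the half catenoid over the exterior of a ball.
\end{theorem}

Nothing is assumed about the shape of $E$ or the slope of $\Sigma$ near $E$. The constants decrease from $c_3=0.7627\ldots$ to $2/\pi$. Balls minimize capacity for given volume~\cite{PS}, so the half catenoid minimizes $\Cp\Sigma$ when the volume of $E$ is given.

For the general statement, let
\begin{equation}\label{mu}
\Phi(s)=\int_0^s(1-t^2)^{-\frac{n}{2n-2}}\,dt,\qquad
\mu_n(K_0,K_1)=\frac{\int_{1/K_0}^{1/K_1}s\,d\Phi(s)}{\int_{1/K_0}^{1/K_1}d\Phi(s)} .
\end{equation}
Indeterminate values of $\mu_n$ are defined by continuity. For instance, $\mu_n(K,K)=1/K$.

\begin{theorem}\label{main}
Let $\Sigma$ be a minimal graph over a domain $\Omega\subset\R^n$, $n\ge2$. Suppose that $\limsup W\le K_i$ at $\Gamma_i$ for $i=0,1$, where $1\le K_i\le\infty$. Then
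\begin{equation}\label{mainineq}
\Cp\Sigma\ge\mu_n(K_0,K_1)\,\Cp\Omega .
\end{equation}
Every catenoid over a spherical shell gives equality, with its own boundary values of $W$. Conversely, if equality holds with $n\ge3$, $K_0\ne K_1$ and $\Cp\Omega>0$, then $\Sigma$ lies in a catenoid with vertical axis.
\end{theorem}

\begin{corollary}\label{flat}
Inequality~\eqref{nitsche} holds for all $n\ge2$, $\sigma>1$ and $1\le K\le\infty$, provided that $f$ is $C^1$ up to the outer sphere and constant on it.
\end{corollary}

\subsection{Arbitrary Topology}
For shells of limited thickness we need no condition at the outer boundary, and the surface need not be a graph.

Let $M$ be a compact oriented $n$-manifold with $\partial M=\Gamma_0\cup\Gamma_1$. We say that a smooth map $h\colon M\to\R^n$ \emph{winds $d$ times}, where $d\ge1$, if $|h|\ge1$ on $M$, $|h|=1$ on $\Gamma_0$, and $h\colon\Gamma_0\to\Sph$ has degree $\pm d$. We write $\eta$ for the inward unit conormal of $\Gamma_0$.

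\begin{theorem}\label{thin}
Let $M$ be minimally immersed in $\R^n\times\R^m$, and let its projection $h$ to $\R^n$ wind $d$ times. Suppose that $1\le K\le\infty$ and
\[
|h|\le\sigma\le\frac{4n-3}{4n-6},\qquad \int_{\Gamma_0}\partial_\eta|h|\ge\frac{d\,\omega}{K}.
\]
Then $\Cp M\ge d\,\omega/T_n(\sigma,K)$. Equality holds for the catenoid.
\end{theorem}

The second hypothesis is automatic when $K=\infty$. It also holds for every graph with $W\le K$ on the inner sphere.

In this generality the thickness cannot be left unrestricted. For surfaces we can determine exactly what happens. Let $T_\circ=1.915\ldots$ be the positive root of $T\coth T=2$. Put $\Lambda(T)=\cosh T$ for $T\le T_\circ$, and
\begin{equation}\label{Lambda}
\Lambda(T)=\cosh\ell+T(T-\ell)\frac{\sinh\ell}{\ell},\quad\text{where }\ \coth\ell-\frac1\ell=\frac1T,
\end{equation}
for $T>T_\circ$.

\begin{theorem}\label{plane}
Let $M$ be a compact bordered Riemann surface, and let $h\colon M\to\mathbb C$ be a harmonic map that winds $d$ times. Then
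\begin{equation}\label{planeineq}
\max_M|h|\ge\Lambda(d\Mod M).
\end{equation}
The function $\Lambda$ is best possible: for all $T,\varepsilon>0$ there are such $M$, $h$, $d$ with $d\Mod M>T-\varepsilon$ and $\max|h|<\Lambda(T)+\varepsilon$.
\end{theorem}

\begin{remark}
Differentiation shows that $\Lambda(T)$ is the minimum of the expression in~\eqref{Lambda} over $0<\ell\le T$. Hence $\Lambda$ is continuous, and $\Lambda(T)<\cosh T$ for $T>T_\circ$. For large $T$,
\[
\Lambda(T)=T^2-\tfrac12+O(T^{-2}).
\]
By~\cite{AFL}, every nonconstant harmonic map of an open Riemann surface to $\R^2$ is the projection of a conformal minimal immersion in $\R^4$. Consider therefore the minimal surfaces in $\R^4$ that wind in the region $1\le|h|\le\sigma$. The catenoid maximizes $d\Mod M$ among them if and only if $\sigma\le\cosh T_\circ=3.467\ldots$.

Our nearly extremal surfaces have large degree. Example~\ref{degone} shows that the bound $\cosh T$ also fails in degree one.
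\end{remark}

Corollary~\ref{flat} and Theorem~\ref{thin} leave one case of~\eqref{nitsche} open: thick shells in dimensions $n\ge3$ with arbitrary outer boundary values. We have not been able to settle it.

\begin{conjecture}
Inequality~\eqref{nitsche} holds for every minimal graph over a spherical shell in $\R^n$.
\end{conjecture}

\section{Minimal Submanifolds}

\subsection{Graphs}
We use $D$ for Euclidean derivatives, and $\nabla$, $\Delta$, $dA$ for the gradient, Laplacian and volume element of $\Sigma$. Let $\nu=1/W$ be the vertical component of the upward unit normal. Since $|\nabla v|^2=|Dv|^2-W^{-2}\langle Df,Dv\rangle^2$ and $dA=W\,dx$, we have
\begin{equation}\label{conduct}
|\nabla v|^2\,dA\ge\nu\,|Dv|^2\,dx .
\end{equation}

\subsection{The Gauss Map}
For $n=2$, the function $\Phi(\nu)$ is, up to sign, the logarithm of the modulus of the meromorphic Gauss map. The next proposition replaces this fact in higher dimensions. It is in the spirit of the gradient maximum principles of Payne and Philippin~\cite{PP}. The use of the vanishing trace is familiar from the refined Kato inequality of~\cite{SSY}.

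\begin{proposition}\label{super}
On a minimal graph, $\Delta\Phi(\nu)\le0$ wherever $\nu<1$. If $n\ge3$, and if $\Delta\Phi(\nu)=0$ and $\nabla\nu\ne0$ on a nonempty open set, then the graph lies in a catenoid with vertical axis.
\end{proposition}

\begin{proof}
Let $A$ be the shape operator and $z$ the height function. We have the standard identities
\[
\Delta\nu=-|A|^2\nu,\qquad \nabla\nu=-A\nabla z,\qquad |\nabla z|^2=1-\nu^2 .
\]
Since $A$ is trace-free, each eigenvalue $\lambda$ satisfies $|A|^2\ge\lambda^2+\lambda^2/(n-1)$. Therefore
\begin{equation}\label{kato}
|A|^2\ge\frac{n}{n-1}\,\frac{|\nabla\nu|^2}{1-\nu^2}.
\end{equation}
As $\Phi''(s)/\Phi'(s)=\frac{n}{n-1}\,\frac{s}{1-s^2}$, it follows that
\[
\Delta\Phi(\nu)=\nu\,\Phi'(\nu)\Big(\frac{n}{n-1}\,\frac{|\nabla\nu|^2}{1-\nu^2}-|A|^2\Big)\le0 .
\]

Suppose $n\ge3$ and equality holds in~\eqref{kato} on an open set where $\nabla\nu\ne0$. Then $\nabla z$ is an eigenvector of $A$ with eigenvalue $\lambda\neq0$, and $A=-\lambda/(n-1)$ on its orthogonal complement. So the level sets of $f$ are totally umbilic and not flat; that is, they are pieces of spheres. Also $\nabla\nu$ is parallel to $\nabla z$, so $|Df|$ is constant on each piece. Thus $f$ is locally a function of the distance to one of these spheres. It is a nonconstant radial solution, and analyticity finishes the proof.
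\end{proof}

\subsection{Catenoids}\label{cat}
For $p\ge0$ and $r\ge1$ let
\begin{equation}\label{PF}
P(r)=\sqrt{r^{2n-2}-1+p^2},\qquad F(r)=(n-1)r^{2n-3}=PP'.
\end{equation}
When $p=1/K$, the radial solution with $W=K$ on the unit sphere has $f'=\pm\sqrt{1-p^2}/P$ and $\nu=P/r^{n-1}$. A radial function on this graph has energy $\omega\int Pv'^2\,dr$. So over $1<r<\sigma\le\infty$,
\[
\Cp\Sigma=\frac{\omega}{T_n(\sigma,K)},\qquad
\frac{\Cp\Sigma}{\Cp\Omega}=\frac{\int_1^\sigma\nu\,dr/P}{\int_1^\sigma dr/P},
\]
with $\sigma=\infty$ allowed for $n\ge3$. From $1-\nu^2=(1-p^2)r^{2-2n}$ we see that $d\Phi(\nu)$ is a constant multiple of $dr/P$. Hence catenoids give equality in~\eqref{mainineq}.

\subsection{Polar Coordinates}
Let $h$ be as in Theorem~\ref{thin} or Theorem~\ref{plane}. It is harmonic in both cases. Write $\rho=|h|$ and $\Theta=h/\rho$. Then $\Delta\rho=\rho\,|d\Theta|^2$, an identity used for the Nitsche problem in~\cite{Ka}.

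Let $J$ be the vector field dual to the pullback under $\Theta$ of the volume form of $\Sph$. With the proper choice of sign,
\begin{equation}\label{J}
\dv J=0,\qquad\int_{\Gamma_0}\langle J,\eta\rangle=d\,\omega .
\end{equation}
The length $|J|$ is the product of the $n-1$ singular values of $d\Theta$. We claim that
\begin{equation}\label{laplace}
\Delta\rho\ge F(\rho)\,|J|^2 .
\end{equation}
For $n=2$ this is an identity. For a minimal immersion the singular values are at most $1/\rho$, so $c=\rho^{n-1}|J|\le1$. The arithmetic-geometric mean inequality then gives
\[
\rho^2|d\Theta|^2\ge(n-1)c^{2/(n-1)}\ge(n-1)c^2,
\]
which is~\eqref{laplace}.

\section{Proof of Theorem~\ref{main}}

We may assume that $K_0$ and $K_1$ are not both infinite. Fix an admissible $\varphi$ and $0<\varepsilon<1$, and put $s_i=(1-\varepsilon)/K_i$. Choose disjoint, smoothly bounded closed neighborhoods $U_i$ of $\Gamma_i$, so small that $\varphi=1-i$ and $\nu\ge s_i$ on $\Omega\cap U_i$.

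Let $v$ equal $1-i$ on $\Omega\cap U_i$ and be harmonic on the part of $\Sigma$ over $\Omega'=\Omega\setminus(U_0\cup U_1)$. Its energy $\mathcal E$ is at most that of $\varphi$. Define
\[
S(t)=\Phi^{-1}\big(t\,\Phi(s_0)+(1-t)\Phi(s_1)\big),\qquad \mu=\int_0^1S(t)\,dt .
\]
By~\eqref{mu}, $\mu\to\mu_n(K_0,K_1)$ as $\varepsilon\to0$.

The key point is the pointwise slope bound
\begin{equation}\label{slope}
\nu\ge S(v)\quad\text{in }\Omega'.
\end{equation}
It holds on $\partial\Omega'$. On the open set where it fails we have $\nu<1$. There $\Phi(\nu)-\Phi(S(v))$ is superharmonic, by Proposition~\ref{super} and the fact that $\Phi(S(v))$ is affine in $v$. This function is negative in the set and vanishes on its boundary. So the set is empty.

Now let $w=\mu^{-1}\int_0^vS(t)\,dt$. This function is admissible and agrees with $v$ on $\partial\Omega'$. Since $v$ is harmonic, $\int\langle\nabla w,\nabla v\rangle\,dA=\mathcal E$. Using~\eqref{conduct} and~\eqref{slope}, we obtain
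\begin{equation}\label{chain}
\begin{split}
\mu\,\mathcal E=\int S(v)|\nabla v|^2\,dA&\ge\int S(v)\,\nu\,|Dv|^2\,dx\\
&\ge\int S(v)^2|Dv|^2\,dx=\mu^2\int|Dw|^2\,dx\ge\mu^2\Cp\Omega .
\end{split}
\end{equation}
Thus the energy of $\varphi$ on $\Sigma$ is at least $\mu\Cp\Omega$. Letting $\varepsilon\to0$ proves~\eqref{mainineq}. Equality for catenoids was shown in Section~\ref{cat}.

Suppose that equality holds with $n\ge3$, $K_0\ne K_1$ and $\Cp\Omega>0$. Carry out the construction for a minimizing sequence $\varphi_j$, with $\varepsilon_j\to0$ and with $\Omega_j'$ exhausting $\Omega$. The functions $v_j$ also form a minimizing sequence, so their gradients converge in $L^2(\Sigma)$ by the parallelogram law. A subsequence converges smoothly on compact sets to a harmonic function $v$ with energy $\Cp\Sigma>0$. In particular $0<v<1$.

The functions $S_j$ converge uniformly to the function $S$ formed with $s_i=1/K_i$. By~\eqref{chain}, the integrals of the nonnegative functions $S_j(v_j)\big(\nu-S_j(v_j)\big)|Dv_j|^2$ tend to zero. Hence $\nu=S(v)$ on the nonempty open set where $Dv\ne0$. There $\Phi(\nu)$ is harmonic and $\nabla\nu\neq0$, so Proposition~\ref{super} applies. \qed

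\begin{proof}[Proof of Theorem~\ref{exterior}]
Since $f$ is bounded, the interior gradient estimate~\cite[Theorem~16.5]{GT} bounds $Df$ near infinity. The equation is then uniformly elliptic there, and the scaled interior estimates give $Df=O(1/|x|)$. So Theorem~\ref{main} applies with $K_0=\infty$ and $K_1=1$. Since $\Phi'(s)=(1-s^2)^{\beta-1}$, the numerator in~\eqref{mu} is $1/(2\beta)$ and the denominator is $\sqrt\pi\,\Gamma(\beta)/\big(2\Gamma(\beta+\frac12)\big)$. Their ratio is $c_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{flat}]
We use the catenoid as a barrier, following Finn~\cite{Fi}. Assume $f=0$ on the outer sphere. Take $1<r_0<\sigma$ and $K'>\max_{|x|=r_0}W$. Let $g$ be the decreasing radial solution on $r_0\le|x|\le\sigma$ that vanishes at $\sigma$ and has distortion $K'$ at $r_0$.

The functions $\pm f-g$ obey the maximum principle and have positive radial derivative on $|x|=r_0$. So they attain their maxima on the outer sphere. Thus $|f|\le g$, and $|Df|\le|Dg|$ on that sphere.

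Letting $r_0\to1$ and $K'\to K$, we find $W\le K_1:=\sigma^{n-1}/P(\sigma)$ on the outer sphere, where $p=1/K$. This is the outer distortion of the catenoid in Section~\ref{cat}. Hence the right side of~\eqref{mainineq}, with $K_0=K$, equals $\omega/T_n(\sigma,K)$.
\end{proof}

\section{Proof of Theorems~\ref{thin} and~\ref{plane}}

We combine the vector field proof of Hardy inequalities with a term whose integral depends only on the degree. Terms of this kind are the free Lagrangians of Iwaniec and Onninen~\cite{IO}.

Fix $\sigma>1$ and $p\ge0$. With $P$ and $F$ as in~\eqref{PF}, define for $1\le r<\sigma$
\[
\tau(r)=\int_r^\sigma\frac{ds}{P(s)},\quad
\alpha(r)=P(r)\int_r^\sigma\frac{ds}{P(s)^3},\quad
a=\frac{\alpha}{\tau^2},\quad b=\frac1\tau-aP .
\]
If $p=0$, we set $\alpha(1)=1/F(1)$, which makes these functions continuous.

Put $\kappa=a'-a^2$. From $\tau'=-1/P$ and $P^2\alpha'=F\alpha-1$ we get
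\[
P^2a'=aF-\frac1{\tau^2}+\frac{2aP}{\tau},\qquad b'=-2Pa'+\frac{2a}{\tau}.
\]
These two formulas can be written as
\begin{equation}\label{ode}
aF-b^2=\kappa P^2,\qquad b'-2ab=-2\kappa P .
\end{equation}

\begin{proposition}\label{calib}
Let $h$ wind $d$ times, be harmonic, and satisfy~\eqref{laplace} and $\rho\le\sigma$, on a manifold as in Theorem~\ref{thin} or~\ref{plane}. If $\kappa\ge0$ on $(1,\sigma)$, then
\begin{equation}\label{calibineq}
\Cp M\ge a(1)\int_{\Gamma_0}\partial_\eta\rho+b(1)\,d\,\omega .
\end{equation}
\end{proposition}

\begin{proof}
Let $X=a(\rho)\nabla\rho+b(\rho)J$. By~\eqref{J}, \eqref{ode} and~\eqref{laplace},
\[
\dv X-|X|^2=\kappa\,|\nabla\rho-PJ|^2+a\,\big(\Delta\rho-F|J|^2\big)\ge0 .
\]
Let $v$ be admissible. The strong maximum principle gives $\rho<\sigma$ on its support, and
\[
|\nabla v|^2+\dv(v^2X)=|\nabla v+vX|^2+v^2\big(\dv X-|X|^2\big)\ge0 .
\]
Integration yields $\int_M|\nabla v|^2\ge\int_{\Gamma_0}\langle X,\eta\rangle$, which is~\eqref{calibineq}.

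If $p=0$, the derivatives $a'$ and $b'$ may be unbounded at $r=1$. In that case we evaluate $a$ and $b$ at $\max(\rho,1+\varepsilon)$. The resulting field is Lipschitz on the support of $v$. On $\{\rho\le1+\varepsilon\}$ it satisfies $\dv X-|X|^2\ge-C$, with $C$ independent of small $\varepsilon$. The volume of this set tends to zero, since $\rho$ is real analytic in the interior and nonconstant. (A constant $\rho$ would force $J=0$, contrary to $d\ge1$.) Now let $\varepsilon\to0$.
\end{proof}

It remains to determine the sign of $\kappa$ and to construct examples. The next two propositions are proved in Section~\ref{last}.

\begin{proposition}\label{sign}
We have $\kappa\ge0$ on $(1,\sigma)$ in each of the following cases:
\begin{enumerate}
\item $n\ge2$, $p\ge0$ and $\sigma\le(4n-3)/(4n-6)$;
\item $n=2$ and $\sigma=\Lambda(T)$, where $p=0$ if $T\le T_\circ$, and $p=T(T-\ell)/\ell$ with $\ell$ as in~\eqref{Lambda} if $T>T_\circ$.
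\end{enumerate}
In the second case $b(1)=1/T$.
\end{proposition}

\begin{proposition}\label{sharp}
For $T>T_\circ$ and $\varepsilon>0$ there are $M$, $h$, $d$ as in Theorem~\ref{plane} with $d\Mod M>T-\varepsilon$ and $\max|h|<\Lambda(T)+\varepsilon$.
\end{proposition}

For Theorem~\ref{thin}, take $p=1/K$. The right side of~\eqref{calibineq} is then at least
\[
d\,\omega\,\big(a(1)p+b(1)\big)=\frac{d\,\omega}{\tau(1)}=\frac{d\,\omega}{T_n(\sigma,K)} .
\]

For Theorem~\ref{plane}, note that $\partial_\eta\rho\ge0$ on $\Gamma_0$. So $\max|h|\le\Lambda(T)$ implies $\Cp M\ge2\pi d/T$, that is, $d\Mod M\le T$. Since $\Lambda$ is continuous, \eqref{planeineq} follows. For $T\le T_\circ$ the map $e^{i\theta}\cosh t$ on the cylinder $0\le t\le T$ gives equality. For $T>T_\circ$, sharpness is Proposition~\ref{sharp}. \qed

\section{Proof of Propositions~\ref{sign} and~\ref{sharp}}\label{last}

\begin{proof}[Proof of Proposition~\ref{sign}]
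\textbf{Case 1.} Put $Z=aF-b^2=\kappa P^2$ and $k=(2n-3)/3$. By~\eqref{ode},
\[
Z'=\kappa\Big(F+\frac{4P}{\tau}\Big)+aF'-3a^2F,
\qquad\text{so}\qquad
\Big(\frac{Z\tau^4}{P}\Big)'=\frac{3\tau^4aF}{rP}\,(k-ra).
\]
As $r\to\sigma$ we have $a\sim1/(\tau P)\to\infty$ and $Z=O(\tau^{-2})$. Thus $Z\tau^4/P$ decreases to zero, and $Z>0$ near $\sigma$.

Suppose $Z$ vanishes in $(1,\sigma)$, and let $r$ be its largest zero. The derivative above is nonnegative at $r$, so $ra(r)\le k$. With $s=P(r)/r^{n-1}$ this gives
\begin{equation}\label{upper}
\frac1{\tau(r)}=b+aP\le\sqrt{aF}+aP\le r^{n-2}\big(\sqrt{(n-1)k}+ks\big).
\end{equation}
On the other hand, let $\delta=\sigma/r-1$. By Bernoulli's inequality,
\begin{align*}
r^{n-2}\tau(r)=\int_1^{1+\delta}\frac{d\xi}{\sqrt{\xi^{2n-2}-1+s^2}}
&\le\int_0^\delta\frac{dy}{\sqrt{2(n-1)y+s^2}}\\
&=\frac{2\delta}{\sqrt{2(n-1)\delta+s^2}+s}.
\end{align*}
Therefore
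\[
\frac1{\tau(r)}\ge r^{n-2}\Big(\sqrt{\frac{n-1}{2\delta}}+\frac{s}{2\delta}\Big).
\]
Since $2\delta<2(\sigma-1)\le1/k$, this contradicts~\eqref{upper}.

\textbf{Case 2.} The function $L(t)=\coth t-1/t$ is increasing, and $L(T_\circ)=1/T_\circ$. So $\ell<T_\circ$ when $T>T_\circ$. When $T\le T_\circ$, put $\ell=T$. In both cases $\sigma=\cosh\ell+p\sinh\ell$.

The substitution $r=\cosh t+p\sinh t$ gives $P=dr/dt$ and
\[
\tau=\ell-t,\qquad P(\sigma)=r\sinh\tau+P\cosh\tau,\qquad \alpha=\frac{\sinh\tau}{P(\sigma)}.
\]
Let $y=\sqrt{r\sinh\tau/P(\sigma)}$, so that $0<y<1$ for $1<r<\sigma$. Then
\[
\tau^2aF=y^2,\qquad \tau b=1-(1-y^2)\frac{\tanh\tau}{\tau}>0 .
\]
Thus $\kappa\ge0$ means $y\ge\tau b$. After division by $1-y$, this becomes $y\ge\tau\coth\tau-1$, or
\begin{equation}\label{crit}
P(\sigma)\,L(\tau)^2\,\frac{\tau^2}{\sinh\tau}\le r .
\end{equation}

The function $\tau^2/\sinh\tau$ increases on $(0,T_\circ]$. So the left side of~\eqref{crit} decreases as $r$ increases, and it suffices to check $y\ge\ell\coth\ell-1$ at $r=1$. There $y^{-2}=1+p\coth\ell$.

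If $T\le T_\circ$, then $y=1\ge T\coth T-1$, and $b(1)=1/T$. If $T>T_\circ$, then $\coth\ell=(T+\ell)/(T\ell)$, so $y=\ell/T=\ell\coth\ell-1$. This is the case of equality, and hence $b(1)=y/\ell=1/T$.
\end{proof}

In the following construction many sheets stay close to the unit circle and leave it one at a time. Each departing sheet carries away the radial momentum that all of them have gathered.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $p=T(T-\ell)/\ell$ and $b=1/T$, so that
\begin{equation}\label{pb}
pb^2+b=1/\ell .
\end{equation}

\textbf{Step 1: the sheets.} Take integers $d>m>2p$. For $m<k\le d$ define $\delta_k$ by $k\tanh\delta_k=p$, so that $p/k\le\delta_k\le2p/k$. Let
\[
t_k=\delta_k+\dots+\delta_d,\qquad r_k=\cosh\delta_k\cdots\cosh\delta_d,
\]
with $t_{d+1}=0$ and $r_{d+1}=1$. Fix $m$ so large that $r_{m+1}\Lambda(T)<\Lambda(T)+\varepsilon$ for all $d$. Put $H(t)=r_{k+1}\cosh(t-t_{k+1})$ on $[t_{k+1},t_k]$.

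For $k\le m$ set $t_k=t_{m+1}$, $r_k=r_{m+1}$ and $p_k=0$. For $k>m$ set $p_k=p$. On the cylinder $C_k=[0,t_k+\ell]\times(\R/2\pi\mathbb Z)$, $1\le k\le d$, define $h_0=H_k(t)e^{i\theta}$, where
\[
H_k(t)=\begin{cases}H(t),&t\le t_k,\\ r_k\big(\cosh(t-t_k)+p_k\sinh(t-t_k)\big),&t\ge t_k.\end{cases}
\]
Each $H_k$ increases strictly from $1$ and is at most $r_{m+1}\Lambda(T)$. The map $h_0$ is harmonic except at the corners of the $H_k$.

For $k>m$, the functions with a corner at $t_k$ are $H_1,\dots,H_k$. They have the common value $r_k$ there, and the jumps of their derivatives add up to
\begin{equation}\label{balance}
r_k(p-k\tanh\delta_k)=0 .
\end{equation}

\textbf{Step 2: gluing.} For each $k>m$, cut $C_1,\dots,C_k$ along the same $N$ equally spaced arcs of length $\pi/N$ on the circle $t=t_k$. Rejoin the sheets cyclically across the cuts. This produces a connected Riemann surface $M_N$ on which $h_0$ is Lipschitz. Let $h_N$ be harmonic on $M_N$ with the boundary values of $h_0$. We claim that $\phi=h_N-h_0$ tends uniformly to zero as $N\to\infty$. Below, $C$ is independent of $N$.

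Divide $M_N$ into $N$ congruent sectors centered at the cuts. Divide each sector into $O(N)$ cells with sides comparable to $1/N$. Each cell is either a rectangle or a connected branched cover of a square centered at a cut. The Poincar\'e and trace inequalities hold uniformly, after scaling, on cells and on unions of adjacent cells.

The measure $\Delta h_0$ has bounded density on the gluing circles. By~\eqref{balance}, it has mass zero in each branched cell $Q$. Hence
\[
\|\nabla\phi\|_{L^2}^2=\int\bar\phi\,\Delta h_0\le\frac CN\sum_Q\|\nabla\phi\|_{L^2(Q)}\le\frac{C}{\sqrt N}\,\|\nabla\phi\|_{L^2}.
\]
By rotational symmetry, $\phi$ has energy at most $C/N^2$ in each sector. Every cell is joined to the boundary by a chain of $O(N)$ cells in its sector. So the mean of $\phi$ over any cell is $O(N^{-1/2})$.

The harmonic function $h_N$ has energy $O(N^{-2})$ on the union of $Q$ and its neighbors. Its oscillation on $Q$ is therefore $O(1/N)$, and so is that of $h_0$. Thus $\phi=O(N^{-1/2})$ on the gluing circles. The maximum principle proves the claim.

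\textbf{Step 3: the modulus.} For large $N$ choose a regular value $r$ of $|h_N|$ close to $(1+r_d)/2$. The set $\{|h_N|\le r\}$ lies in $\{t<t_d\}$, and $h_N$ does not vanish. Let $M=\{|h_N|\ge r\}$, which is connected by the maximum principle. Let $\Gamma_0=\{|h_N|=r\}$ and $h=h_N/r$. Since $\Gamma_0$ is homologous to $\{t=0\}$, the map $h$ winds $d$ times. Also $|h|<\Lambda(T)+\varepsilon$.

On $C_k$ let $v=\min(1,e^{-b(t-t_d)})$ for $t\le t_k$, and let $v$ decrease linearly to $0$ on $[t_k,t_k+\ell]$. This function is continuous on $M$ and equals $1$ on $\Gamma_0$. With $q_k=e^{-2b(t_k-t_d)}$, its energy gives
\[
\frac1{d\Mod M}\le\frac b2+\Big(\frac1\ell-\frac b2\Big)\frac1d\sum_{k=1}^dq_k .
\]
For $k>m$ we have $t_k-t_d\ge p\log(d/k)$, so $q_k\le(k/d)^{2bp}$. As $d\to\infty$, the upper limit of the right side is therefore at most
\[
\frac b2+\Big(\frac1\ell-\frac b2\Big)\frac1{1+2bp}=b=\frac1T,
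\]
by~\eqref{pb}. Taking $d$ large completes the proof.
\end{proof}

\begin{example}\label{degone}
The bound $\cosh T$ fails even for maps of degree one on plane domains. On the cylinder $0\le t\le L$ let $h_0=H(t)e^{i\theta}$, where $H=\cosh t$ for $t\le1$ and $H=\cosh1\cosh(t-1)$ for $t\ge1$. Put $\sigma=H(L)$ and $c=\sinh1$.

The measure $-\Delta h_0$ is $c\,e^{i\theta}d\theta$ on $t=1$. Replace it by its Riemann sum at $N$ equally spaced points, keeping the boundary values. Separate the nearest pole in the resulting sum of Green functions. This gives, uniformly as $N\to\infty$,
\[
h_N=\Big(H(t)+\frac cN\log^+\frac1{N\delta}\Big)e^{i\theta}+o(1),
\]
where $\delta$ is the distance to that pole.

Choose regular values $r\in(\cosh0.05,\cosh0.1)$ and $R\in(\sigma+2,\sigma+3)$ of $|h_N|$. Let $M$ be the component of $\{r\le|h_N|\le R\}$ containing the circle $t=L$, and let $\Gamma_0$ be the part of $\partial M$ where $|h_N|=r$. For large $N$, the map $h_N/r$ winds once and $\Gamma_0\subset\{t<0.2\}$. The holes $\{|h_N|>R\}$ lie in discs of radius $N^{-1}e^{-N\sigma/c}$ about the poles. Subadditivity of capacity gives
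\[
\frac1{\Mod M}\le\frac1{L-0.2}+\frac c\sigma .
\]
As $L\to\infty$, we get $\Mod M\ge L-0.2-o(1)$. But
\[
\operatorname{arcosh}R=L-1+\log\cosh1+o(1)<L-0.5
\]
for large $L$. Hence $\max|h_N/r|<\cosh\Mod M$.
\end{example}

\end{document}
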